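\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\itau}{\imath_{\tau}}
\newcommand{\stensor}{\mathbin{\widehat{\otimes}}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\sext}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
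\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A Short Proof of the Generalized Gauss-Bonnet Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a complex submanifold of codimension $r$, cut out by a real analytic
section of a holomorphic vector bundle of rank $r$. Gillet and \"Unl\"u
represented the Grothendieck fundamental class of $Z$ by the generalized
supertrace of $\frac{1}{r!}A^{2r}$, where $A$ is a superconnection on an
exterior algebra. We give a short proof of their theorem. The generalized
supertrace is a Berezin integral against a product of $r$ factors, and in
suitable local generators these factors are, up to coboundaries, the
differentials of the equations of $Z$. The holomorphic and the real analytic
cases both follow from this one computation.
\end{abstract}

\maketitle

\section*{Introduction}

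Let $E$ be a holomorphic vector bundle of rank $r$ on a complex manifold $X$,
and let $Z$ be the zero set of a holomorphic section $\tau$ of $E^\vee$ which
meets the zero section transversally. The generalized Gauss-Bonnet formula says
that Grothendieck's fundamental class
\[
[Z]\in\ext^r(\OO_Z,\Omega^r_X)
\]
has image $c_r(E^\vee)$ in $H^r(X,\Omega^r_X)$. Gillet and \"Unl\"u \cite{GU}
refined this to a statement about complexes, by writing down a representative
of $[Z]$ which has the Chern form as one of its components. With a view to the
diagonal of $X\times X$ and to the work of Toledo and Tong on Riemann-Roch
(see \cite{TT}), they went on to treat sections $\tau$ which are only real
analytic. The Koszul differential must then be replaced by a twisted one.

The argument of \cite{GU}, which is the only one we know in the real analytic
case, has several separate parts. The holomorphic case is settled by a sequence
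of commutative diagrams (\S5 there). In the real analytic case, a map of
complexes is obtained from a commutator identity for a generalized supertrace,
proved first for derivations and then for superconnections (\S\S6, 9). Its class
is found by building a comparison map from a local Koszul complex, lifting it
through a mapping cone, and computing modulo the ideal of $Z$ (\S10). Our
purpose is to replace all of these by a single local computation.

We now state the results. Throughout, $X$ has dimension $n$ and is countable at
infinity, but need not be compact. The submanifold $Z$ is closed, has ideal
sheaf $\I$, and has codimension equal to the rank $r$ of $E$. We write $\E$ for
the sheaf of holomorphic sections of $E$, and $\A$ and $\A^{p,q}$ for the
sheaves of real analytic functions and $(p,q)$-forms. Fix a real analytic
$(1,0)$-connection $\nabla$ on $E$ with $\nabla^2=0$, and put
$\widetilde\nabla=\nabla+\dbar$. As in \cite{GU}, characteristic forms carry no
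factors of $2\pi i$, and $\A^{r,*}[r]$ is the complex with $\A^{r,r+m}$ in
degree $m$ and differential $\dbar$.

\begin{maintheorem}[{\bf A}, Gillet-\"Unl\"u]
Suppose that $Z$ is the zero set of a transverse holomorphic section $\tau$ of
$E^\vee$, with Koszul complex $K(\tau)=(\bw^*\E,\itau)$. There is a map of
complexes
\[
\psi:K(\tau)\to\A^{r,*}[r],
\]
given by the algebraic expression \eqref{psi} in $\nabla\tau$ and the curvature
of $\widetilde\nabla$, with the following properties.
\begin{itemize}
\item In degree $-r$ it is $\frac{1}{r!}(\imath_{\nabla\tau})^r$, and in degree
$0$ it is multiplication by the Chern form $c_r(E^\vee,\widetilde\nabla)$.
\item It represents $[Z]$. Consequently $c_r(E^\vee,\widetilde\nabla)$
represents the image of $[Z]$ in $H^r(X,\Omega^r_X)$.
\end{itemize}
\end{maintheorem}

In the second theorem, the generalized supertrace of an endomorphism $\varphi$
of an exterior algebra is the linear form
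$\Tr_\Lambda(\varphi):\eta\mapsto\tr_s(\varphi\circ l_\eta)$, where $l_\eta$ is
left multiplication by $\eta$.

\begin{maintheorem}[{\bf B}, Gillet-\"Unl\"u]
Suppose that $\tau$ is a real analytic section of $E^\vee$ for which
$\itau:\A\otimes\E\to\A$ has image $\I\A$. Put $T=\A^{0,*}\stensor\bw^*\E$.
\begin{itemize}
\item The bundle $\bw^*E$ carries a $(0,1)$-superconnection $\delta$ of square
zero, whose part of exterior degree $-1$ is $\itau$, and for which the natural
maps
\[
(T,\delta)\longrightarrow(\A^{0,*}\otimes\OO_Z,\dbar)\longleftarrow\OO_Z
\]
are quasi-isomorphisms.
\item If $R_A$ is the curvature of $A=\nabla+\delta$, then
$\Psi=\Tr_\Lambda(\frac{1}{r!}R_A^r)$ is a map of complexes $T\to\A^{r,*}[r]$.
Through these quasi-isomorphisms it represents $[Z]$.
\item The $(r,r)$-form $\Psi(1)=\tr_s(\frac{1}{r!}R_A^r)$ represents the image
of $[Z]$ in $H^r(X,\Omega^r_X)$. It is closed, and its de Rham class is
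$\ch_r(\bw^*E)$.
\end{itemize}
\end{maintheorem}

The proof rests on two observations. The first is a product formula
(Proposition~\ref{product}). For \emph{any} free odd generators
$\xi_1,\dots,\xi_r$ of the algebra $T$,
\[
\Psi(\eta)=(-1)^r\int\eta\cdot R_A(\xi_1)\cdots R_A(\xi_r),
\]
where $\int$ takes the coefficient of $\xi_1\cdots\xi_r$. The second is that
the twisting disappears locally (Proposition~\ref{untwist}). If the $\xi_i$ are
allowed to involve differential forms, they can be chosen so that the
$z_i=\delta\xi_i$ are holomorphic equations of $Z$. For such generators
\[
R_A(\xi_i)=dz_i+\delta(\nabla\xi_i).
\]
The product is therefore a cocycle, which makes $\Psi$ a map of complexes. It
is also cohomologous to $dz_1\cdots dz_r$, which is the cocycle that defines
$[Z]$. Theorem A is the case in which a holomorphic frame of $E$ will serve for
the $\xi_i$. We prove it in Section~\ref{frames}, and Theorem B in
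Section~\ref{untwisting}.

Several of the ingredients have precedents. The cancellation behind the product
formula is the one associated with Berezin and Patodi; see \cite{Patodi,BGV}.
For holomorphic $\tau$, the cocycle formed from $\nabla\tau$ and the curvature
is an analogue of the construction of Mathai and Quillen \cite{MQ}. It appears,
under a Berezin integral, in the formulas of Andersson \cite{Andersson} and
G\"otmark \cite{Gotmark}, which build on work of Berndtsson \cite{Berndtsson}.
That a flat $(0,1)$-superconnection is locally gauge equivalent to a holomorphic
complex is shown by Block \cite{Block} and by Bondal and Rosly \cite{BR}. We need
an equivalence which respects products, and we obtain it directly. Finally,
the existence of $\delta$ (Proposition~\ref{existence}) is proved by the
obstruction argument of \cite[\S8]{GU}, arranged so that one step covers all
orders. No result of these papers is assumed. The standard facts that we do use
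are stated in Sections~\ref{super}--\ref{class}.

\section{Superalgebras and Superconnections}\label{super}

The sign rule is in force everywhere, and ``derivation'' means superderivation.
Tensor products of sheaves are over $\OO_X$ unless another ring is indicated.

Let $S$ be a supercommutative $\CC$-algebra and $W$ a finite dimensional super
vector space. The algebra of $S$-linear endomorphisms of $S\stensor W$ is
$S\stensor\End(W)$, and its supertrace is given by
$\tr_s(s\otimes\varphi)=s\tr_s(\varphi)$. The supertrace vanishes on
supercommutators. It is therefore unchanged under conjugation by an even
automorphism, so that it may be computed in any homogeneous $S$-basis.

We write $B=S[\xi_1,\dots,\xi_r]$, and say that the odd elements $\xi_i$
\emph{freely generate} the supercommutative $S$-algebra $B$, if the monomials
$\xi_I=\xi_{i_1}\cdots\xi_{i_k}$, for $I=\{i_1<\dots<i_k\}$, form an $S$-basis.
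The \emph{Berezin integral} for these generators is
\[
\int\sum_I s_I\,\xi_I=s_{\{1,\dots,r\}}\qquad(s_I\in S).
\]
For $\varphi\in\End_S(B)$ and $\eta\in B$ we put
\[
\Tr_\Lambda(\varphi)(\eta)=\tr_s(\varphi\circ l_\eta)
=(-1)^{|\varphi||\eta|}\tr_s(l_\eta\circ\varphi).
\]
This is the generalized supertrace of \cite[Definition 6.1]{GU}, with scalars
extended to $S$. Unlike $\int$, it does not depend on the generators.

A superconnection on a super vector bundle $V$ is an odd operator on $V$-valued
forms which satisfies the Leibniz rule with respect to $d$. Replacing $d$ by
$\dbar$ gives the notion of a $(0,1)$-superconnection. The next result enters
only in the last sentence of Theorem B, where \cite{GU} also quotes it.

\begin{theorem}[Quillen \cite{Quillen}]\label{quillen}
For every superconnection $A$ on $V$, the form $\frac{1}{k!}\tr_s(A^{2k})$ is
closed, and its de Rham class is $\ch_k(V)=\ch_k(V^+)-\ch_k(V^-)$.
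\end{theorem}

\section{Real Analytic Sheaves}

In place of partitions of unity we use the theorem of Cartan and Grauert that
$H^p(X,\mathcal F)=0$ for $p>0$ and every coherent $\A$-module $\mathcal F$; see
\cite[Proposition 2.3]{AH}.

\begin{lemma}\label{lift}
Let $u:\mathcal G\to\mathcal H$ and $c:\mathcal F\to\mathcal H$ be maps of
locally free $\A$-modules of finite rank. If the image sheaf of $u$ contains
that of $c$, then $c=ub$ for some $\A$-linear $b:\mathcal F\to\mathcal G$.
\end{lemma}

\begin{proof}
Such maps $b$ exist locally. The obstruction to a global one lies in $H^1$ of
the coherent sheaf $\mathcal F^\vee\otimes_\A\ker u$.
\end{proof}

\begin{lemma}\label{poincare}
The maps $\OO_Z\to\A^{0,*}\otimes\OO_Z$ and $\Omega^r_X\to\A^{r,*}$ are
quasi-isomorphisms.
\end{lemma}

\begin{proof}
Take coordinates centered at $x\in Z$ with $\I_x=(z_1,\dots,z_r)$. The stalk of
$\A^{0,*}\otimes\OO_Z$ is the de Rham complex in the variables
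$\bar z_1,\dots,\bar z_n$ over the ring of convergent series
$\CC\{z_{r+1},\dots,z_n,\bar z_1,\dots,\bar z_n\}$. The radial homotopy in
$\bar z$ preserves convergence, and contracts this complex onto
$\CC\{z_{r+1},\dots,z_n\}=\OO_{Z,x}$. The same homotopy, with all the $z_i$ as
parameters, proves the second assertion.
\end{proof}

\section{The Fundamental Class}\label{class}

We recall the definition of $[Z]$ from \cite{Grothendieck}, with the signs used
in \cite{GU}. Given holomorphic functions $z=(z_1,\dots,z_r)$ on an open set
$U$, let $K(z)=\OO_U[\xi_1,\dots,\xi_r]$ be their Koszul complex. Here $\xi_i$
has degree $-1$, and the differential is the derivation $\xi_i\mapsto z_i$.
Define an $\OO_U$-linear map of complexes by
\[
\gamma_z:K(z)\to\Omega^r_U[r],\qquad
\gamma_z(\xi_1\cdots\xi_r)=dz_1\cdots dz_r ,
\]
the other monomials going to zero.

The sheaves $\sext^i(\OO_Z,\Omega_X^r)$ vanish for $i<r$, so that
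\[
\ext^r(\OO_Z,\Omega^r_X)=H^0\bigl(X,\sext^r(\OO_Z,\Omega^r_X)\bigr).
\]
A class in this group is thus determined by its germs along $Z$. The
fundamental class $[Z]$ is the one whose germ at each $x\in Z$ is represented by
$\gamma_z$, for one, and then for every, system of generators $z_1,\dots,z_r$ of
$\I_x$.

\section{The Product Formula}

This section contains all that we need to know about $\Tr_\Lambda$.

\begin{proposition}\label{product}
Let $D$ be an even $S$-linear derivation of $B=S[\xi_1,\dots,\xi_r]$. Then for
all $\eta\in B$,
\[
\Tr_\Lambda\Bigl(\frac{1}{r!}D^r\Bigr)(\eta)
=(-1)^r\int\eta\cdot D(\xi_1)\cdots D(\xi_r).
\]
\end{proposition}

\begin{proof}
Let $\imath_i$ be the odd derivation $\partial/\partial\xi_i$, and put
$\imath_I=\imath_{i_k}\cdots\imath_{i_1}$. We write $b$ for the operator $l_b$.
In the monomial basis, $\xi_J\imath_I$ has zero diagonal unless $J=I$. In that
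case it is the projection onto the span of the $\xi_L$ with $L\supseteq I$, and
has supertrace $\sum_{L\supseteq I}(-1)^{|L|}$. Hence, for $b\in B$,
\begin{equation}\label{cancel}
\tr_s(b\,\imath_I)=0\quad\text{if }|I|<r,\qquad
\tr_s(b\,\imath_r\cdots\imath_1)=(-1)^r\int b .
\end{equation}
Now $D=\sum_i\rho_i\imath_i$, where the $\rho_i=D(\xi_i)$ are odd. Expand $D^r$
and move each $\imath_i$ to the right, using
$\imath_i\rho_j=-\rho_j\imath_i+\imath_i(\rho_j)$. Since the $\rho_i$ anticommute
with one another, as do the $\imath_i$, we get
\[
D^r=r!\,\rho_1\cdots\rho_r\,\imath_r\cdots\imath_1+\sum_{|I|<r}b_I\,\imath_I
\]
for some $b_I\in B$. Multiply on the left by $\eta$ and apply \eqref{cancel}.
\end{proof}

\section{Koszul Frames}\label{frames}

Here we carry out the main computation, Proposition~\ref{main}, and deduce
Theorem A.

Grade the algebra $T=\A^{0,*}\stensor\bw^*\E$ by placing
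$\A^{0,q}\otimes\bw^j\E$ in degree $q-j$. Let $\delta$ be a derivation of $T$ of
degree one which equals $\dbar$ on forms and satisfies $\delta^2=0$. Being
$\OO_X$-linear, it extends as $1\otimes\delta$ to
\[
\B=\Omega^*_X\stensor T=\A^{*,*}\stensor\bw^*\E ,
\]
and this extension is a $(0,1)$-superconnection. The connection $\nabla$ extends
to an odd derivation of $\B$ which equals $\partial$ on forms. The curvature of
$A=\nabla+\delta$ is
\[
R_A=\nabla\delta+\delta\nabla .
\]
It is the supercommutator of two odd derivations, and it vanishes on forms.
So it is an even $\A^{*,*}$-linear derivation of $\B$. We let $\Psi$ be the
restriction to $T$ of $\Tr_\Lambda(\frac{1}{r!}R_A^r)$.

\begin{definition}
A Koszul frame for $\delta$ on an open set $U$ is a system of sections
$\xi_1,\dots,\xi_r$ of $T^{-1}$ which freely generate $T|_U$ over $\A^{0,*}$,
and for which each $z_i=\delta\xi_i$ is a holomorphic function.
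\end{definition}

The $\OO_U$-subalgebra generated by a Koszul frame is a subcomplex of $T|_U$,
namely $K(z)$.

\begin{proposition}\label{main}
Suppose that $\delta$ has a Koszul frame on $U$. Then $\Psi$ is a map of
complexes $T\to\A^{r,*}[r]$ over $U$, and its restriction to $K(z)$ is homotopic
to $\gamma_z$.
\end{proposition}

\begin{proof}
The $\xi_i$ freely generate $\B|_U$ over $\A^{*,*}$, so
Proposition~\ref{product} gives
\[
\Psi(\eta)=(-1)^r\int\eta P,\qquad
P=R_A(\xi_1)\cdots R_A(\xi_r)\in\Omega^r_X\otimes T^0 .
\]
In particular $\Psi(T^m)\subset\A^{r,r+m}$. We have
$R_A(\xi_i)=dz_i+\delta(\nabla\xi_i)$ and $\delta(dz_i)=0$. As the coboundaries
form an ideal in the algebra of cocycles,
\begin{equation}\label{P}
P=dz_1\cdots dz_r+\delta Q\qquad\text{for some section $Q$ of }
\Omega^r_X\otimes T^{-1}\text{ over }U.
\end{equation}
Moreover $\delta(\xi_I)$ involves only monomials shorter than $\xi_I$, and
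therefore
\begin{equation}\label{stokes}
\int\delta b=\dbar\int b\qquad(b\in\B).
\end{equation}
Since $\delta P=0$, taking $b=\eta P$ gives $\Psi(\delta\eta)=\dbar\Psi(\eta)$.

Next put $h(\eta)=(-1)^{r+|\eta|}\int\eta Q$. Taking $b=\eta Q$ in
\eqref{stokes} and using \eqref{P}, we find
\[
(\Psi-\dbar h-h\delta)(\eta)=(-1)^r\int\eta\,dz_1\cdots dz_r .
\]
The right side is zero for $\eta=\xi_I$ with $|I|<r$. For
$\eta=\xi_1\cdots\xi_r$ it is $(-1)^{r+r^2}dz_1\cdots dz_r=dz_1\cdots dz_r$.
On $K(z)$ it is therefore $\gamma_z$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\delta=\dbar+\itau$, which has square zero because $\tau$ is holomorphic.
Let $\psi$ be the restriction of $\Psi$ to the subcomplex $K(\tau)\subset T$.
Every local holomorphic frame $e_1,\dots,e_r$ of $E$ is a Koszul frame, with
$K(z)=K(\tau)$, and the $z_i=\tau(e_i)$ generate $\I$ by transversality. By
Proposition~\ref{main}, $\psi$ is a map of complexes which represents $[Z]$.

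Write $a_i=(\nabla\tau)(e_i)$ and $\widetilde\nabla^2e_i=\sum_j\Theta_{ij}e_j$.
Then $R_A(e_i)=a_i+\sum_j\Theta_{ij}e_j$, and so
\begin{equation}\label{psi}
\psi(\eta)=(-1)^r\int\eta\,
\Bigl(a_1+\sum_j\Theta_{1j}e_j\Bigr)\cdots\Bigl(a_r+\sum_j\Theta_{rj}e_j\Bigr).
\end{equation}
In the two extreme degrees this reads
\begin{gather*}
\psi(e_1\cdots e_r)=a_1\cdots a_r
=\tfrac{1}{r!}(\imath_{\nabla\tau})^r(e_1\cdots e_r),\\
\psi(1)=\det(-\Theta)=c_r(E^\vee,\widetilde\nabla).
\end{gather*}
The inclusion $\OO_X\to K(\tau)$ lifts $\OO_X\to\OO_Z$, so $\psi(1)$ represents
the image of $[Z]$ in $H^r(X,\Omega^r_X)$.
\end{proof}

\section{The Twisted Resolution}

From now on $\tau$ is as in Theorem B. In this section we construct $\delta$ and
show that $(T,\delta)$ resolves $\OO_Z$.

\begin{lemma}\label{frame}
Near each $x\in X$ there is a real analytic frame $e_1,\dots,e_r$ of $E$ for
which the $z_i=\tau(e_i)$ are holomorphic and generate $\I$. The complex
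\[
C:\quad 0\to\A\otimes\bw^r\E\xrightarrow{\itau}\cdots\xrightarrow{\itau}
\A\otimes\E\xrightarrow{\itau}\I\A\to0
\]
is exact.
\end{lemma}

\begin{proof}
If $x\notin Z$, then $\tau(x)\ne0$. There is then a frame with
$z=(1,0,\dots,0)$, and multiplication by $e_1$ contracts $C_x$.

If $x\in Z$, take coordinates centered at $x$ with $\I_x=(z_1,\dots,z_r)$, and
choose germs $e_i$ with $\tau(e_i)=z_i$. Suppose that a constant combination
$\sum c_ie_i$ vanishes at $x$. Since $\tau$ also vanishes there, $\sum c_iz_i$
vanishes to second order, and all the $c_i$ are zero. So the $e_i$ form a frame.
Exactness follows because $z_1,\dots,z_r$ is a regular sequence in
$\A_x=\CC\{z_1,\dots,z_n,\bar z_1,\dots,\bar z_n\}$.
\end{proof}

Let $F^k\subset T$ be the ideal of elements of form degree at least $k$, so that
$F^{n+1}=0$. Let $\epsilon:T\to\A^{0,*}\otimes\OO_Z$ be the quotient by the
ideal generated by $\E$ and $\I$. Its kernel is
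\[
N=\bigoplus_q\A^{0,q}\otimes_\A C ,
\]
and each summand is exact for $\itau$ by the lemma.

Call a derivation $\delta$ of $T$ \emph{admissible} if it has degree one, equals
$\dbar$ on forms, and satisfies $\delta e\equiv\tau(e)\bmod F^1$ for $e\in\E$.
For reasons of degree, $\delta e-\tau(e)$ then lies in
$\bigoplus_{q\ge1}\A^{0,q}\otimes\bw^q\E$. So the part of $\delta$ of exterior
degree $-1$ is $\itau$, and checking on forms and on $\E$ shows that
\begin{equation}\label{admissible}
(\delta-\itau)F^k\subset F^{k+1},\qquad\epsilon\delta=\dbar\epsilon .
\end{equation}

\begin{proposition}\label{existence}
There is an admissible derivation $\delta$ with $\delta^2=0$.
\end{proposition}

\begin{proof}
The square of an admissible $\delta$ is a derivation which vanishes on forms,
and by \eqref{admissible} it takes values in $N\cap F^1$. Starting from
$\dbar+\itau$, it is enough to show that if $\delta^2T\subset F^k$ with $k\ge1$,
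then $\delta$ can be corrected so that $\delta^2T\subset F^{k+1}$.

For $e\in\A\otimes\E$, let $c(e)\in\A^{0,k}\otimes\bw^{k-1}\E$ be the component
of $\delta^2e$ of form degree $k$. The map $c$ is $\A$-linear and has values in
$N$. Modulo $F^{k+1}$,
\[
\itau c(e)\equiv\delta(\delta^2e)=\delta^2(\delta e)\equiv\delta^2(\tau(e))=0 ,
\]
and hence $\itau c=0$. By Lemmas~\ref{frame} and~\ref{lift}, $c=\itau b$ for some
$\A$-linear map $b:\A\otimes\E\to\A^{0,k}\otimes\bw^k\E$. Extend $b$ to a
derivation of $T$ of degree one which vanishes on forms. Then $\delta-b$ is
admissible, and modulo $F^{k+1}$,
\[
(\delta-b)^2e=\delta^2e-\delta(be)-b(\delta e-be)
\equiv c(e)-\itau b(e)-b(\tau(e))=0 .
\]
As $T$ is generated by the forms and $\E$, we get
$(\delta-b)^2T\subset F^{k+1}$.
\end{proof}

For the rest of the paper $\delta$ is any admissible derivation of square zero.
The twisted differentials of \cite{GU} are of this kind.

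\begin{lemma}\label{acyclic}
The complexes $(N\cap F^k,\delta)$ are acyclic. In particular $\epsilon$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
By \eqref{admissible}, the quotient of $N\cap F^k$ by $N\cap F^{k+1}$ is the
exact complex $\A^{0,k}\otimes_\A C$. Use descending induction on $k$. The case
$k=0$ says that the surjection $\epsilon$ has acyclic kernel.
\end{proof}

\section{Local Untwisting}\label{untwisting}

It remains to see that Proposition~\ref{main} applies to $\delta$.

\begin{proposition}\label{untwist}
Near each point of $X$ there is a Koszul frame for $\delta$ such that the
functions $\delta\xi_i$ generate $\I$.
\end{proposition}

\begin{proof}
Take $e_i$ and $z_i$ as in Lemma~\ref{frame}. The element $\delta e_i-z_i$ lies
in $N\cap F^1$, and it is a cocycle because $z_i$ is holomorphic. By
Lemma~\ref{acyclic} it is locally $\delta u_i$, with $u_i\in F^1$ of degree
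$-1$. Put $\xi_i=e_i-u_i$, so that $\delta\xi_i=z_i$. The monomials $\xi_I$
agree with the basis $e_I$ modulo forms of positive degree. These forms make up
a nilpotent ideal, so the $\xi_I$ are again an $\A^{0,*}$-basis of $T$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion is Proposition~\ref{existence} together with
Lemmas~\ref{acyclic} and~\ref{poincare}.

By Propositions~\ref{untwist} and~\ref{main}, $\Psi$ is a map of complexes near
every point, and hence on $X$. Near a point of $Z$, the restriction of
$\epsilon$ to $K(z)\subset T$ is the augmentation $K(z)\to\OO_Z$ followed by
$\OO_Z\to\A^{0,*}\otimes\OO_Z$. The germ of the class of $\Psi$ is therefore
represented by $\Psi|_{K(z)}$, which is homotopic to $\gamma_z$. By the
definition in Section~\ref{class}, that class is $[Z]$.

Finally, the inclusion $\OO_X\to T$ is a map of complexes lying over
$\OO_X\to\OO_Z$. So $\Psi(1)=\tr_s(\frac{1}{r!}R_A^r)$ represents the image of
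$[Z]$ in $H^r(X,\Omega^r_X)$. By Theorem~\ref{quillen} this form is closed, with
de Rham class $\ch_r(\bw^*E)$.
\end{proof}

\begin{corollary}
Under the hypothesis of Theorem B, the de Rham class of $\Psi(1)$ is
$c_r(E^\vee)$.
\end{corollary}

\begin{proof}
The class $\ch_r(\bw^*E)$ is also represented by
$\frac{1}{r!}\tr_s(\widetilde\nabla^{2r})$. Proposition~\ref{product}, with
$D=\widetilde\nabla^2$ and $\eta=1$, shows that this form is $\det(-\Theta)$.
\end{proof}

\begin{remark}
The Chern character in Theorem B has to be taken in de Rham cohomology, as it is
in Quillen's theorem. For example, on $\CC^2\setminus\{0\}$, covered by
$\{w_1\neq0\}$ and $\{w_2\neq0\}$, let $E$ be the line bundle with transition
function $\exp(1/(w_1w_2))$. It is real analytically trivial since
$H^1(X,\A)=0$, so Theorem B applies with $Z$ empty. But its Chern class in
$H^1(X,\Omega^1_X)$ is given by the cocycle $\pm d(1/(w_1w_2))$, and Laurent
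expansion shows that this is not a coboundary.
\end{remark}

\begin{remark}
In Proposition~\ref{main} the condition $\nabla^2=0$ served only to identify
$\nabla\delta+\delta\nabla$ with $A^2$. For an arbitrary real analytic
$(1,0)$-connection, the same proof shows that
$\Tr_\Lambda\bigl(\frac{1}{r!}(\nabla\delta+\delta\nabla)^r\bigr)$ is a map of
complexes representing $[Z]$.
\end{remark}

\end{document}
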